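\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NT}{\ensuremath{\mathrm{NT}\text{-}\mu}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\call}{\mathit{call}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\stay}{\mathit{stay}}
\newcommand{\jump}{\hookrightarrow}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Pend}{\mathrm{Pend}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\A}{\mathcal{A}}

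\title{Monadic Second-Order Logic and the Fixpoint Calculus\\ on Nested Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nested tree is a computation tree in which jump edges link each procedure call to its returns. Alur, Chaudhuri and Madhusudan introduced the fixpoint calculus \NT{} for these structures and conjectured in 2006 that monadic second-order logic (MSO) is too weak to capture it. We prove their conjecture under the assumption $\PH\neq\PSPACE$. The witness is a single sentence with one fixpoint operator whose data complexity on finite nested trees is PSPACE-complete. For full second-order logic on finite nested trees, the corresponding separation is equivalent to $\PH\neq\PSPACE$.

Two further results need no assumption. First, our sentence is not equivalent to any Boolean combination of existential MSO sentences. Second, every \NT{} sentence does have an MSO translation on the leafless trees in which each child is repeated sufficiently often. Hence every \NT{} language of leafless trees is the bisimulation closure of an MSO language. Whether the conjecture can be proved without any assumption remains open.
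\end{abstract}

\section{Introduction}

Pushdown systems are the standard model for the control flow of programs with recursive procedures. Their computation trees can be checked against specifications in the modal $\mu$-calculus and in monadic second-order logic (MSO) \cite{MS85,Wal01}. On a plain tree, however, neither logic can say which return belongs to which call. Alur, Chaudhuri and Madhusudan \cite{ACM06a,ACM06b,ACM11} therefore studied \emph{nested trees}, in which a jump edge leads from each call to each of its returns. They designed a fixpoint calculus \NT{} for these structures and proved it equivalent to alternating parity automata that pass information along jump edges. They also showed that its model checking problem on pushdown systems is EXPTIME-complete.

On ordinary trees, the relation between fixpoints and set quantifiers is known exactly. The $\mu$-calculus translates directly into MSO, and Janin and Walukiewicz \cite{JW96} proved that it is the bisimulation-invariant fragment of MSO. On nested trees, even the direct translation breaks down. A fixpoint variable of \NT{} ranges over sets of \emph{summaries}, and a summary already contains sets of nodes. Writing out the semantics thus gives a third-order formula. Alur et al.\ \cite{ACM06b} showed that MSO on nested trees is strong enough to have an undecidable model checking problem. They conjectured that it is nevertheless too weak to capture \NT. We are not aware of an earlier proof of this conjecture under any complexity assumption.

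We prove that the conjecture holds unless the polynomial hierarchy PH equals PSPACE. To this end we give one \NT{} sentence $\Phi$ that evaluates quantified Boolean formulas presented as nested trees. Thus, the data complexity of \NT{} on explicitly given finite trees is PSPACE-complete, whereas that of MSO lies in PH. This separation is conditional, and we do not remove the assumption. For full second-order logic on finite nested trees it cannot be removed: that logic captures \NT{} if and only if $\PH=\PSPACE$.

We complement this with two unconditional results. The first says that $\Phi$ is not equivalent to a Boolean combination of existential MSO sentences. The second goes in the opposite direction. For each \NT{} sentence there are a number $d$ and an MSO sentence that agrees with it on all leafless trees in which every child occurs in at least $d$ identical copies. Every nested tree is bisimilar to a tree with this much repetition. So the third-order quantification of \NT{} can be eliminated up to bisimulation, and a separation from MSO has to use trees with little repetition.

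Several ingredients are classical. Pushing a sequence of choices and checking it on universal branches that pop the stack is the usual method for lower bounds on alternating pushdown machines \cite{CKS81,Wal01}. Grid-like patterns of jump edges already underlie the undecidability result of \cite{ACM06b}. The use of Hanf's theorem against existential MSO goes back to Fagin et al.\ \cite{FSV95} and, on grids, to Giammarresi et al.\ \cite{GRST96}. We combine it with arguments from communication complexity \cite{BFS86,IW10}. Repeating the children of every node is a device from \cite{JW96}, where it serves to translate MSO into a fixpoint calculus. We use it for the opposite translation.

\paragraph{Outline}
Section~\ref{sec:prelim} defines nested trees, the two logics and the automata for \NT. In Section~\ref{sec:combs} we encode quantified Boolean formulas as nested trees, define $\Phi$, and describe the remaining proofs informally. Section~\ref{sec:monadic} bounds what set quantifiers can do on these trees. Section~\ref{sec:records} shows how repeated children let a single node stand for a whole stack. The main theorems are derived in Section~\ref{sec:comparison}, and Section~\ref{sec:conclusion} lists open questions.

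\section{Preliminaries and Basic Definitions}
\label{sec:prelim}

We write $\mathfrak A\equiv_k\mathfrak B$ if Duplicator wins the $k$-round Ehrenfeucht--Fra\"iss\'e game on $\mathfrak A$ and $\mathfrak B$. Equivalently, the two structures satisfy the same first-order sentences of quantifier rank at most $k$. Balls are taken in the Gaifman graph and have a distinguished centre.

\begin{theorem}[Hanf \cite{Han65}; see \cite{FSV95,EF95}]\label{thm:hanf}
Let $\mathfrak A$ and $\mathfrak B$ be finite or infinite structures over a finite relational signature in which every ball of radius $3^k$ has fewer than $e$ elements. Assume that each isomorphism type of such balls has the same number of centres in both structures, or more than $ke$ centres in both. Then $\mathfrak A\equiv_k\mathfrak B$.
\end{theorem}

We also use two facts from complexity theory. Deciding the truth of a closed prenex quantified Boolean formula with a matrix in conjunctive normal form is PSPACE-complete \cite{SM73}. An isomorphism-closed class of finite structures is definable in second-order logic if and only if it belongs to PH \cite{Sto76}.

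\subsection{Nested Trees and MSO}

Fix a finite set $P$ of propositions.

\begin{definition}
A \emph{nested tree} is a rooted unordered tree whose nodes are labelled by subsets of $P$ and whose edges each have one of the \emph{kinds} $\call$, $\loc$ and $\ret$, subject to two conditions.
\begin{enumerate}
\item No finite path from the root has more $\ret$ edges than $\call$ edges.
\item If one edge leaving a node $s$ is a $\call$ edge, then all of them are, and $s$ is not entered by a $\ret$ edge. We then say that $s$ is a \emph{call node}.
\end{enumerate}
We read $\call$ and $\ret$ edges as opening and closing brackets. There is a \emph{jump edge} $s\jump t$ if $t$ lies below $s$ and the first and last edges of the path from $s$ to $t$ are matching brackets. In this case $t$ is a \emph{return of $s$}. We write $s\jump\infty$ if $s$ is a call node and some maximal path from $s$ contains no return of $s$.
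\end{definition}

Here and below, ``below'' and ``above'' are strict. A call node $c$ is \emph{pending} at $v$ if it lies above $v$ and the path from $c$ to $v$, including $v$, contains no return of $c$. Let $\Pend(v)$ be the finite set of these nodes. The set $\Ex(v)$ of \emph{exits} of $v$ consists of the nodes below $v$ that are returns of the lowest node of $\Pend(v)$. It is empty if $\Pend(v)$ is empty.

As a relational structure, a nested tree has the child relation $\to$, the relation $\jump$, a unary predicate for $\jump\infty$, and one for each proposition. Both MSO and second-order logic are taken over this signature. The kind of an edge is first-order definable, and the ancestor relation is MSO-definable. An MSO sentence is \emph{existential} if it has the form $\exists X_1\dots\exists X_l\,\theta$ with $\theta$ first-order.

\begin{remark}
The trees of Alur et al.\ are infinite. We call a tree \emph{leafless} if every node has a child, and we prove our separations for leafless trees as well as for finite ones. For a finite nested tree $\T$, let $\T^\omega$ be obtained by attaching to every leaf a \emph{tail}, that is, an infinite path of nodes with empty label that are entered by $\loc$ edges.
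\end{remark}

A \emph{bisimulation} between nested trees is a bisimulation in the usual sense that relates the roots and respects labels and edge kinds.

\subsection{The Fixpoint Calculus and Its Automata}

The formulas of \NT{} \cite{ACM06a} are built from propositions, negated propositions and fixpoint variables by $\wedge$, $\vee$, $\mu$, $\nu$ and the modalities
\[
\dia{\loc}\varphi,\qquad \dia{\ret}R_i,\qquad \dia{\call}\varphi\{\psi_1,\dots,\psi_m\},
\]
together with their counterparts $[\loc]$, $[\ret]$ and $[\call]$. The symbols $R_i$ are called \emph{markers}, and $\psi_1,\dots,\psi_m$ are called \emph{return conditions}.

A formula is evaluated at a \emph{summary} $(v,\bar U)$, where $\bar U=U_1,\dots,U_k$ is a tuple of subsets of $\Ex(v)$. Write $\bar U|t$ for $U_1\cap\Ex(t),\dots,U_k\cap\Ex(t)$. Propositions refer to the label of $v$, and the modalities have the following meaning at $(v,\bar U)$.
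\begin{itemize}
\item $\dia{\loc}\varphi$ holds if $(t,\bar U|t)\models\varphi$ for some $\loc$-child $t$ of $v$.
\item $\dia{\ret}R_i$ holds if some $\ret$-child of $v$ belongs to $U_i$.
\item $\dia{\call}\varphi\{\psi_1,\dots,\psi_m\}$ holds if for some $\call$-child $t$ of $v$ there are $V_1,\dots,V_m\subseteq\Ex(t)$ such that $(t,\bar V)\models\varphi$ and $(t',\bar U|t')\models\psi_i$ for all $i$ and all $t'\in V_i$.
\end{itemize}
For the boxes, ``some child'' is replaced by ``every child'' of the given kind. Fixpoint variables denote sets of summaries, and $\mu$ and $\nu$ denote least and greatest fixpoints.

A call modality with $m$ return conditions binds the markers $R_1,\dots,R_m$ in its first argument $\varphi$. A \emph{sentence} has no free variables and no free markers. It holds in a tree if it holds at the root with the empty tuple of sets.

For upper bounds we use automata.

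\begin{definition}
An \emph{automaton} $\A$ has a finite set $Q$ of states, an initial state $q_0$, a finite nonempty stack alphabet $\Gamma$, and a set of transitions $(q,\ell,o,q')$. Here $q,q'\in Q$, $\ell\subseteq P$, and $o$ is $\stay$, $\loc$, $\call(\gamma)$ or $\ret(\gamma)$ for some $\gamma\in\Gamma$. Every state has a priority in $\mathbb N$ and belongs to one of two players, Eve or Adam.

A \emph{stack at} a node $v$ is a map $\alpha\colon\Pend(v)\to\Gamma$. The \emph{acceptance game} $\mathcal G$ of $\A$ on a nested tree has the positions $(v,\alpha,q)$, where $\alpha$ is a stack at $v$. The owner of $q$ chooses a transition $(q,\ell,o,q')$, where $\ell$ is the label of $v$, and moves to a position $(v',\alpha',q')$ as follows.
\begin{itemize}
\item If $o=\stay$, then $v'=v$ and $\alpha'=\alpha$.
\item If $o=\loc$, then $v'$ is a $\loc$-child of $v$ and $\alpha'=\alpha$.
\item If $o=\call(\gamma)$, then $v'$ is a $\call$-child of $v$ and $\alpha'$ extends $\alpha$ by $v\mapsto\gamma$.
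\item If $o=\ret(\gamma)$, then $v'$ is a $\ret$-child of $v$. The lowest node $c$ of $\Pend(v)$ must satisfy $\alpha(c)=\gamma$, and $\alpha'$ is $\alpha$ without $c$.
\end{itemize}
A player who cannot move loses, and infinite plays are decided by the parity condition. The tree is \emph{accepted} if Eve wins from the root with the empty stack and the state $q_0$.
\end{definition}

These are the alternating parity nested tree automata of \cite{ACM06b}, with Boolean connectives written as $\stay$ transitions and with the information sent along jump edges written as a stack.

\begin{theorem}[\cite{ACM06a,ACM06b,ACM11}]\label{thm:acm}
For every \NT{} sentence there is an automaton that accepts a leafless nested tree if and only if the tree satisfies the sentence. Bisimilar leafless nested trees satisfy the same \NT{} sentences.
\end{theorem}

Finally, we need the following description of winning regions.

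\begin{theorem}[\cite{EJ91,Wal02}]\label{thm:parity}
For every finite set of priorities there is a modal $\mu$-calculus formula that defines Eve's winning region in every parity game with these priorities. In particular, this region is MSO-definable and is invariant under bisimulations that respect owners and priorities.
\end{theorem}

\section{Quantified Boolean Formulas as Nested Trees}
\label{sec:combs}

Throughout this section, let
\[
F=\mathsf Q_1x_1\dots\mathsf Q_nx_n\,(C_1\wedge\dots\wedge C_m)
\]
be a closed quantified Boolean formula with clauses $C_1,\dots,C_m$, where $m\geq1$. We use the five propositions $\mathsf{ex}$, $\mathsf{all}$, $\mathsf{end}$, $p_0$ and $p_1$.

\begin{definition}
The \emph{comb} $\K(F)$ is the finite nested tree with the following parts.
\begin{itemize}
\item The \emph{spine} is a path $s_0\to s_1\to\dots\to s_{n+1}$ of $\call$ edges that starts at the root.
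\item For each $1\le j\le m$, the \emph{tooth} of $C_j$ is a path $s_{n+1}\to t_{j,n}\to t_{j,n-1}\to\dots\to t_{j,0}$ of $\ret$ edges.
\end{itemize}
For $1\le i\le n$, the node $s_i$ carries $\mathsf{ex}$ if $\mathsf Q_i=\exists$ and $\mathsf{all}$ otherwise, and $t_{j,i}$ carries $p_b$ if setting $x_i=b$ makes a literal of $C_j$ true. The node $s_{n+1}$ carries $\mathsf{end}$. There are no other labels.
\end{definition}

The jump edges of the comb are exactly the pairs $s_i\jump t_{j,i}$. For $1\le i\le n+1$ we have $\Ex(s_i)=\{t_{j,i-1}:1\le j\le m\}$, and for $1\le i\le n$ we have $\Ex(t_{j,i})=\{t_{j,i-1}\}$. A set of exits of a spine node is therefore a set of clauses. Our sentence uses it to store the clauses that have already been satisfied.

\begin{definition}
For $b\in\{0,1\}$ let $\chi_b:=\dia{\call}X\{p_b\vee\dia{\ret}R_1\}$. We set
\begin{align*}
\varphi&:=\mu X.\ \bigl(\mathsf{ex}\wedge(\chi_0\vee\chi_1)\bigr)\vee\bigl(\mathsf{all}\wedge\chi_0\wedge\chi_1\bigr)\vee\bigl(\mathsf{end}\wedge[\ret]R_1\wedge[\loc]X\bigr),\\
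\Phi&:=\dia{\call}\varphi\{p_0\wedge\neg p_0\}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:qbf}
Each of $\K(F)$ and $\K(F)^\omega$ satisfies $\Phi$ if and only if $F$ is true.
\end{lemma}

\begin{proof}
The argument is the same for both trees. For $J\subseteq\{1,\dots,m\}$ and $1\le i\le n+1$, write $(s_i,J)$ for the summary $(s_i,\{t_{j,i-1}:j\in J\})$. Let $C_j^{i}$ be the clause consisting of the literals of $C_j$ over $x_i,\dots,x_n$. We show by downward induction on $i$ that
\begin{equation}\label{eq:invariant}
(s_i,J)\models\varphi\quad\Longleftrightarrow\quad \mathsf Q_ix_i\dots\mathsf Q_nx_n\bigwedge_{j\notin J}C_j^{i}\ \text{ is true}.
\end{equation}
In each step we unfold the fixpoint once, so that $X$ denotes the set of summaries satisfying $\varphi$.

Let $i=n+1$. The node $s_{n+1}$ has no $\loc$-children, and its $\ret$-children are the nodes $t_{j,n}$. Hence the left side says that $J$ contains all indices. So does the right side, because each $C_j^{n+1}$ is the empty clause.

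Let $i\le n$. For $b\in\{0,1\}$ put
\[
J_b:=J\cup\{j: t_{j,i}\text{ carries }p_b\}.
\]
When $\chi_b$ is evaluated at $(s_i,J)$, its return condition holds at $t_{j,i}$ exactly if $j\in J_b$. Indeed, the only child of $t_{j,i}$ is $t_{j,i-1}$, which belongs to the current set of exits exactly if $j\in J$. Thus, $\chi_b$ holds at $(s_i,J)$ if and only if $(s_{i+1},J')\models\varphi$ for some $J'\subseteq J_b$.

By the induction hypothesis, this property of $J'$ is preserved under enlarging $J'$. So $\chi_b$ holds if and only if $(s_{i+1},J_b)\models\varphi$. Again by the induction hypothesis, this means that
\[
\mathsf Q_{i+1}x_{i+1}\dots\mathsf Q_nx_n\bigwedge_{j\notin J}C_j^{i}
\]
is true for $x_i=b$. The label of $s_i$ selects the disjunction or the conjunction over $b$, which proves \eqref{eq:invariant}.

The return condition in $\Phi$ is unsatisfiable. Therefore $\Phi$ holds if and only if $(s_1,\emptyset)\models\varphi$, that is, if and only if $F$ is true.
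\end{proof}

\begin{remark}\label{rem:binary}
The lemma also holds for a comb of outdegree at most $2$. Replace $s_{n+1}$ by a path of $m$ nodes that carry $\mathsf{end}$ and are joined by $\loc$ edges, and attach one tooth to each of them. By induction from the bottom of this path, $\varphi$ holds at a summary $(v,U)$ on the path if and only if $U=\Ex(v)$. This is the base case of \eqref{eq:invariant}, and the rest of the proof is unchanged.
\end{remark}

\subsection{Towards the Comparison with MSO}

A comb resembles a grid with one column for each variable and one row for each clause. A set quantifier can write a constant number of bits into each cell. This suffices to guess one assignment. A winning strategy for $F$, however, may involve exponentially many assignments, and the fixpoint in $\Phi$ handles all of them.

Section~\ref{sec:monadic} turns this observation into two bounds. We first show that the tails provide no useful extra space, so that an MSO sentence can be evaluated on combs within PH. We then split the teeth into two groups. An existential sentence can exchange only $O(n)$ bits between the groups. Hanf's theorem does not apply directly, because the spine nodes have unbounded degree. It does apply once the spine is removed and each remaining node is labelled with its column.

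Repeated children change the situation. If every child comes in several copies, a tooth grows into a tree with exponentially many paths. One colouring can then spell every possible stack along one of these paths. The end of such a path is a single node that stands for a whole stack, so a set of stacks becomes a set of nodes. Section~\ref{sec:records} carries this out for arbitrary leafless trees and arbitrary automata.

\section{Monadic Quantifiers on Combs}
\label{sec:monadic}

\subsection{Elimination of the Tails}

The following lemma is an instance of the composition method \cite{She75}. We include the short proof.

\begin{lemma}\label{lem:ph}
For every MSO sentence $\psi$, the class of finite nested trees $\T$ with $\T^\omega\models\psi$ belongs to PH.
\end{lemma}

\begin{proof}
We may assume that $\psi=\mathsf Q_1X_1\dots\mathsf Q_kX_k\,\theta$ uses only set variables, and that $\theta$ is a Boolean combination of statements of the following forms: $X_i\subseteq X_j$; the set $X_i$ meets a given unary predicate; some tree edge leads from $X_i$ to $X_j$; some jump edge leads from $X_i$ to $X_j$.

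Let $L$ be a tail. For $A_1,\dots,A_k\subseteq L$, let $\tau_k(A_1,\dots,A_k)$ record which inclusions hold between these sets, between which of them there is an edge, and which of them contain the first node of $L$. For $i<k$ put
\[
\tau_i(A_1,\dots,A_i):=\{\tau_{i+1}(A_1,\dots,A_i,B):B\subseteq L\}.
\]
Each $\tau_i$ has finitely many values, and $\tau_0$ is a finite object that depends only on $k$.

An alternating machine evaluates $\psi$ as follows. Initially it assigns the value $\tau_0$ to every tail of $\T^\omega$. For the $i$-th quantifier it chooses, existentially or universally, a subset of $\T$ and, for each tail, an element of the current value of that tail. This element becomes the new value.

Every choice of $X_i\subseteq\T^\omega$ induces such a move. Conversely, every move is induced by some $X_i$, whichever sets realise the earlier moves. This holds by the definition of $\tau_{i-1}$ and because the tails are disjoint.

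The tails meet no unary predicate and no jump edge, and each is attached to $\T$ by a single edge into its first node. Hence the chosen subsets of $\T$ and the final values determine the truth of $\theta$. The machine runs in polynomial time with at most $k$ blocks of choices.
\end{proof}

\subsection{Existential Sentences and Rectangles}

Let $d\geq1$ and let $\mathcal F_d$ be the set of functions $\{0,1\}^d\to\{0,1\}$. For $f,g\in\mathcal F_d$, let $f\cdot g$ be the parity of $\sum_a f(a)g(a)$. We first express this parity by a formula with few variables, using the usual halving recursion.

\begin{definition}
The formula $F_{f,g}$ has $n=4d+2$ variables and the prefix
\[
\exists c_1^0\,\exists c_1^1\,\forall x_1\,\exists b_1\ \dots\ \exists c_d^0\,\exists c_d^1\,\forall x_d\,\exists b_d\ \exists y\,\exists z .
\]
Its matrix has three parts.
\begin{enumerate}
\item The \emph{common clauses} do not depend on $f$ and $g$. They express $b_d=y\wedge z$ and, for $1\le i\le d$, the equations $c_i^0\oplus c_i^1=b_{i-1}$ and $b_i=c_i^{x_i}$. Here $b_0$ is the constant $1$.
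\item For each $a\in\{0,1\}^d$, one \emph{$f$-clause} says that $\bar x\neq a$ or $y=f(a)$.
\item For each $a\in\{0,1\}^d$, one \emph{$g$-clause} says that $\bar x\neq a$ or $z=g(a)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ip}
The formula $F_{f,g}$ is true if and only if $f\cdot g=1$.
\end{lemma}

\begin{proof}
Suppose that the variables up to $b_i$ have been given values that satisfy the equations of the first $i$ stages. We claim that the remaining formula is true exactly if $b_i$ is the parity of $\sum f(a)g(a)$, taken over all $a$ that begin with $x_1\dots x_i$.

For $i=d$, the clauses force $y=f(\bar x)$ and $z=g(\bar x)$, which gives the claim. Let $i<d$ and assume the claim for $i+1$. The existential player wins if and only if she can choose $c_{i+1}^0$ and $c_{i+1}^1$ to be the parities for the prefixes $x_1\dots x_i0$ and $x_1\dots x_i1$. She can do so if and only if their sum is $b_i$. The case $i=0$ is the lemma.
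\end{proof}

A \emph{rectangle} is a set $A\times B$ with $A,B\subseteq\mathcal F_d$.

\begin{lemma}\label{lem:cover}
For every existential MSO sentence $\psi$ there is a constant $c$ such that, for all $d$, the set
\[
\{(f,g)\in\mathcal F_d^2:\K(F_{f,g})^\omega\models\psi\}
\]
is a union of at most $2^{cd}$ rectangles. The same holds with $\K(F_{f,g})$ in place of $\K(F_{f,g})^\omega$.
\end{lemma}

\begin{proof}
The proof is the same with and without tails. Let $\psi=\exists X_1\dots\exists X_l\,\theta$, where $\theta$ has quantifier rank $k$. We call a choice of $X_1,\dots,X_l$ a \emph{colouring}. Fix $d$. All combs under consideration then have the same spine, and the predicate for $\jump\infty$ is empty in all of them.

The \emph{remainder} of a coloured comb is obtained by deleting the spine and adding unary predicates $L_0,\dots,L_n$, where $L_i$ holds at the nodes $t_{j,i}$. It is a disjoint union of labelled directed paths.

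Suppose that two coloured combs agree on the spine and have $\equiv_k$-equivalent remainders. Then the combs are $\equiv_k$-equivalent. Duplicator copies the moves on the spine and otherwise follows her strategy on the remainders. The only edges between the spine and the rest are $s_i\jump t$ for $t\in L_i$ and $s_{n+1}\to t$ for $t\in L_n$. They are preserved because her strategy respects the predicates $L_i$.

Put $r=3^k$ and $e=2r+2$. Every ball of radius $r$ in a remainder has fewer than $e$ elements. Its isomorphism type is determined by two pieces of information:
\begin{itemize}
\item the position of its centre, which is one of the $n+1$ columns, one of the first $r$ positions of a tail, or any later position of a tail;
\item the propositions and colours along its at most $2r+1$ nodes.
\end{itemize}
So only $O(n)$ types of balls occur, with a constant that depends only on $\psi$.

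The \emph{profile} of a set of coloured paths of a remainder lists the number of centres of each type, truncated at $ke+1$. There are $2^{O(n)}$ profiles. The profile of a disjoint union is determined by the profiles of its parts. By Theorem~\ref{thm:hanf}, remainders with equal profiles are $\equiv_k$-equivalent.

It follows that the truth of $\theta$ in a coloured comb depends only on a triple $(\sigma,\pi_1,\pi_2)$. Here $\sigma$ is the colouring of the spine, $\pi_1$ is the profile of the paths for the common clauses and the $f$-clauses, and $\pi_2$ is the profile of the paths for the $g$-clauses. There are $2^{O(n)}=2^{O(d)}$ triples.

Let $A(\pi_1)$ be the set of all $f$ for which the first group of paths has a colouring with profile $\pi_1$. Define $B(\pi_2)$ in the same way for $g$ and the second group. The spine and the two groups can be coloured independently. Hence the set in the lemma is the union of the rectangles $A(\pi_1)\times B(\pi_2)$ over all triples that make $\theta$ true.
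\end{proof}

The next two lemmas are known in communication complexity. The first is the argument that Impagliazzo and Williams \cite{IW10} use for protocols with nondeterministic oracles. The second is a form of Lindsey's lemma (see \cite{BFS86}).

\begin{lemma}\label{lem:subrectangle}
Let $U$ be a union of at most $K\geq1$ rectangles. Every nonempty rectangle $R$ contains a rectangle of size at least $|R|/(4K^2)$ that is contained in $U$ or disjoint from $U$.
\end{lemma}

\begin{proof}
Let $R=A\times B$ and $U\cap R=\bigcup_{i\le K}A_i\times B_i$ with $A_i\subseteq A$ and $B_i\subseteq B$. If $|A_i|\geq|A|/(2K)$ and $|B_i|\geq|B|/(2K)$ for some $i$, take $A_i\times B_i$. Otherwise, for each $i$ one of the two sides is smaller than this bound. Delete that side from $A$ or from $B$, respectively. At least half of $A$ and half of $B$ remain, and the remaining rectangle avoids $U$.
\end{proof}

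\begin{lemma}\label{lem:lindsey}
Let $N=2^d$. If $f\cdot g$ is constant on $A\times B$, then $|A||B|\le 2^N$.
\end{lemma}

\begin{proof}
The square matrix $H$ with entries $(-1)^{f\cdot g}$ has pairwise orthogonal rows of length $2^{N/2}$. For the indicator vectors of $A$ and $B$ we obtain
$|A||B|=|\mathbf 1_A^{\mathsf T}H\mathbf 1_B|\le 2^{N/2}\sqrt{|A||B|}$.
\end{proof}

\section{Representing Stacks by Nodes}
\label{sec:records}

In this section we fix an automaton $\A$ with states $Q$ and stack alphabet $\Gamma$. All trees are leafless.

\subsection{Live Calls and Records}

A play can inspect the stack symbol of a pending call only if that call can still return.

\begin{definition}
Let $\Live(v)$ be the set of all $c\in\Pend(v)$ that have a return below $v$.
\end{definition}

\begin{lemma}\label{lem:live}
If $v'$ is a child of $v$, then $\Live(v')\subseteq\Live(v)\cup\{v\}$. If $v'$ is a $\ret$-child, then the lowest node of $\Pend(v)$ belongs to $\Live(v)$.
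\end{lemma}

\begin{proof}
A call other than $v$ that is pending at $v'$ is pending at $v$, and every node below $v'$ lies below $v$. A $\ret$-child of $v$ is a return of the lowest node of $\Pend(v)$.
\end{proof}

For $t$ below $v$, let $(v,t]$ denote the path from $v$ to $t$ without $v$.

\begin{definition}\label{def:record}
A \emph{decoration} of a nested tree consists of a set of \emph{marked} nodes and a map $\kappa$ from the nodes to $\Gamma$. A node $t$ below $v$ is a \emph{record for $v$} if
\begin{enumerate}
\item the first node of $(v,t]$ is marked and no other node of $(v,t]$ is marked, and
\item every $c\in\Live(v)$ has a return on $(v,t]$.
\end{enumerate}
Let $\alpha$ be a stack at $v$. The record $t$ \emph{names} $(v,\alpha)$ if $\kappa(t')=\alpha(c)$ whenever $c\in\Live(v)$ and $t'$ is the return of $c$ on $(v,t]$. The decoration is \emph{complete} if every pair $(v,\alpha)$ is named by some record.
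\end{definition}

\begin{remark}\label{rem:unique}
A record $t$ determines $v$, which is the parent of the lowest marked node on the path from the root to $t$. If $t$ names $(v,\alpha)$, then it names $(v,\beta)$ exactly if $\alpha$ and $\beta$ agree on $\Live(v)$.
\end{remark}

\begin{definition}
Two children of a node are \emph{twins} if they are entered by edges of the same kind and their subtrees are isomorphic, with labels and edge kinds. A nested tree is \emph{$d$-fold} if every class of twins has at least $d$ members.
\end{definition}

\begin{lemma}\label{lem:complete}
Every leafless $2|\Gamma|$-fold nested tree has a complete decoration.
\end{lemma}

\begin{proof}
A single node can be decorated in $2|\Gamma|$ ways. Choose a decoration in which all of them occur in every class of twins.

Consider a finite downward path from a node $v$, and prescribe a decoration for each of its nodes other than $v$. Then there is a path from $v$ with the same sequence of edge kinds and with the prescribed decorations. To find it, replace the first node after $v$ by a suitably decorated twin, transport the rest of the path by the isomorphism of subtrees, and continue by induction on the length.

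Now let $\alpha$ be a stack at $v$. If $\Live(v)$ is empty, any marked child of $v$ names $(v,\alpha)$. Otherwise, take a path from $v$ to a return of the highest node of $\Live(v)$. As brackets are well nested, this path contains exactly one return of every $c\in\Live(v)$, and these returns are distinct. Their positions on the path depend only on its sequence of edge kinds.

Prescribe that exactly the first node after $v$ is marked and that the return of each $c\in\Live(v)$ has the value $\alpha(c)$. Prescribe the other values of $\kappa$ arbitrarily. The last node of the resulting path names $(v,\alpha)$.
\end{proof}

\subsection{The Game on Records}

\begin{definition}
For a decorated tree, let $\mathcal H$ be the following parity game. Its positions are the pairs $(t,q)$ where $t$ is a record and $q\in Q$. Owners and priorities are those of the states. There is a move from $(t,q)$ to $(t',q')$ if the acceptance game $\mathcal G$ has a move from some $(v,\beta,q)$ to some $(v',\beta',q')$ such that $t$ names $(v,\beta)$ and $t'$ names $(v',\beta')$.
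\end{definition}

\begin{lemma}\label{lem:bisim}
If the decoration is complete, then
\[
Z:=\bigl\{\bigl((v,\alpha,q),(t,q)\bigr): t\text{ names }(v,\alpha),\ q\in Q\bigr\}
\]
is a bisimulation between $\mathcal G$ and $\mathcal H$ that respects owners and priorities.
\end{lemma}

\begin{proof}
Related positions have the same state. Let $t$ name $(v,\alpha)$.

Suppose that $\mathcal G$ has a move from $(v,\alpha,q)$ to $(v',\alpha',q')$. By completeness some $t'$ names $(v',\alpha')$. Then $\mathcal H$ has a move from $(t,q)$ to $(t',q')$, and the targets are related.

Conversely, suppose that $\mathcal H$ has a move from $(t,q)$ to $(t',q')$. By Remark~\ref{rem:unique}, it comes from a move from $(v,\beta,q)$ to $(v',\beta',q')$ in which $\beta$ agrees with $\alpha$ on $\Live(v)$ and $t'$ names $(v',\beta')$.

Only $\ret$ transitions test the stack, and by Lemma~\ref{lem:live} they test a node of $\Live(v)$. Hence the same transition and the same node $v'$ give a move from $(v,\alpha,q)$ to some $(v',\alpha',q')$. The stacks $\alpha'$ and $\beta'$ agree on all nodes of $\Live(v)\cup\{v\}$ in their common domain. By Lemma~\ref{lem:live}, or trivially if $v'=v$, they agree on $\Live(v')$. Thus $t'$ names $(v',\alpha')$.
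\end{proof}

\begin{proposition}\label{prop:translation}
There is an MSO sentence $\psi_\A$ that holds in a leafless nested tree if and only if the tree has a complete decoration and is accepted by $\A$.
\end{proposition}

\begin{proof}
A decoration is given by $|\Gamma|+1$ sets of nodes. A stack at $v$ is a partition of $\Pend(v)$ into $|\Gamma|$ possibly empty sets. So MSO can quantify over decorations and over individual stacks.

The relations $c\in\Pend(v)$ and $c\in\Live(v)$ are definable from the signature and the ancestor relation. With these relations, each of the following conditions is an MSO formula by its very definition:
\begin{itemize}
\item $t$ is a record for $v$;
\item $t$ names $(v,\alpha)$;
\item the decoration is complete;
\item for fixed $q,q'\in Q$, the game $\mathcal G$ has a move from $(v,\beta,q)$ to $(v',\beta',q')$.
\end{itemize}
Consequently, for each pair of states, the moves of $\mathcal H$ are defined by an MSO formula in $t$ and $t'$ with the decoration as a parameter.

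A set of positions of $\mathcal H$ is a $Q$-indexed tuple of sets of nodes. Hence every MSO formula about $\mathcal H$ translates into one about the decorated tree. By Theorem~\ref{thm:parity}, this applies to Eve's winning region.

Let $\psi_\A$ say that there are a complete decoration and a record $t$ for the root such that Eve wins $\mathcal H$ from $(t,q_0)$. In every complete decoration the root has a record, and each such record names the root with the empty stack. By Lemma~\ref{lem:bisim} and Theorem~\ref{thm:parity}, Eve wins from $(t,q_0)$ if and only if $\A$ accepts.
\end{proof}

\section{Comparison of the Two Logics}
\label{sec:comparison}

We start with the conjecture of Alur et al.

\begin{theorem}\label{thm:main}
Assume that $\PH\neq\PSPACE$. Then no MSO sentence is equivalent to the \NT{} sentence $\Phi$ on all leafless nested trees, and none is equivalent to $\Phi$ on all finite nested trees. Both statements remain true for trees of outdegree at most $2$.
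\end{theorem}

\begin{proof}
Suppose that $\psi$ is equivalent to $\Phi$ on leafless trees. By Lemma~\ref{lem:qbf}, a formula $F$ is true if and only if $\K(F)^\omega\models\psi$. The comb $\K(F)$ is computable from $F$ in polynomial time. Lemma~\ref{lem:ph} therefore places a PSPACE-complete problem in PH, whence $\PH=\PSPACE$.

On finite trees we use $\K(F)$ itself and the fact that every MSO-definable class of finite structures lies in PH. For outdegree at most $2$ we use the combs of Remark~\ref{rem:binary}.
\end{proof}

The property ``the root has two children'' is MSO-definable but not bisimulation-invariant, so \NT{} cannot express it. Hence the two logics are incomparable unless $\PH=\PSPACE$. For the lowest level of MSO, no assumption is needed.

\begin{theorem}\label{thm:existential}
The sentence $\Phi$ is not equivalent to a Boolean combination of existential MSO sentences, either on leafless or on finite nested trees.
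\end{theorem}

\begin{proof}
Suppose that $\Phi$ is equivalent to a Boolean combination of existential sentences $\psi_1,\dots,\psi_r$. By Lemma~\ref{lem:cover} there is a constant $c$ such that, for every $d$, each $\psi_i$ defines a union of at most $K=2^{cd}$ rectangles in $\mathcal F_d^2$.

Let $N=2^d$. Starting from $\mathcal F_d^2$, which has size $2^{2N}$, apply Lemma~\ref{lem:subrectangle} once for each $\psi_i$. We obtain a rectangle of size at least $2^{2N}/(4K^2)^r$ on which every $\psi_i$ has a constant truth value. Then so has $\Phi$. By Lemmas~\ref{lem:qbf} and~\ref{lem:ip}, the value $f\cdot g$ is constant on this rectangle.

Lemma~\ref{lem:lindsey} now gives $2^N\le(4K^2)^r$, that is, $2^d\le r(2+2cd)$. This fails for large $d$.
\end{proof}

On trees with repeated children the separation disappears.

\begin{theorem}\label{thm:fold}
For every \NT{} sentence $\xi$ there are a number $d$ and an MSO sentence $\psi$ such that the following holds for every leafless nested tree $\T$.
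\begin{enumerate}
\item If $\T\models\psi$, then $\T\models\xi$.
\item If $\T$ is $d$-fold, then $\T\models\psi$ if and only if $\T\models\xi$.
\item $\T\models\xi$ if and only if $\T$ is bisimilar to a nested tree that satisfies $\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A$ be the automaton for $\xi$ from Theorem~\ref{thm:acm}. Put $d=2|\Gamma|$ and $\psi=\psi_\A$. Claims (1) and (2) follow from Proposition~\ref{prop:translation} and Lemma~\ref{lem:complete}.

For (3), let $\T'$ be the tree of all sequences $(v_1,i_1)\dots(v_l,i_l)$, $l\geq0$, such that $v_1,\dots,v_l$ is a downward path of $\T$ starting at a child of the root and $i_1,\dots,i_l\in\{1,\dots,d\}$. Labels and edge kinds are inherited from $\T$. Then $\T'$ is a leafless $d$-fold nested tree, and the projection to $\T$ is a bisimulation. If $\T\models\xi$, then $\T'\models\xi$ by Theorem~\ref{thm:acm}, and $\T'\models\psi$ by (2).

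Conversely, a tree bisimilar to $\T$ is leafless. If it satisfies $\psi$, then it satisfies $\xi$ by (1), and hence so does $\T$.
\end{proof}

\begin{corollary}
MSO captures \NT{} on the class of leafless nested trees in which every class of twins is infinite.
\end{corollary}

\subsection{Data Complexity and the Role of the Assumption}

The proof of Theorem~\ref{thm:main} for finite trees works for every logic whose data complexity lies in PH. We close by showing that, in this generality, its assumption is necessary.

\begin{proposition}\label{prop:pspace}
For every \NT{} sentence, the class of its finite models belongs to PSPACE. For $\Phi$ this class is PSPACE-complete.
\end{proposition}

\begin{proof}
Hardness is Lemma~\ref{lem:qbf}. For the upper bound, fix a sentence $\xi$ and let $\T$ be finite. Label the tails of $\T^\omega$ with a new proposition $z$. In $\xi$, replace each $\dia{\loc}\eta$ by $\dia{\loc}(\neg z\wedge\eta)$ and each $[\loc]\eta$ by $[\loc](z\vee\eta)$. The tails contain no exits, and the new modalities ignore them. So the new sentence holds in the labelled tree $\T^\omega$ if and only if $\T\models\xi$. Let $\A$ be an automaton for the new sentence.

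Let $W(v,\alpha)$ be the set of states $q$ such that Eve wins from $(v,\alpha,q)$. At the first node of a tail, this is a fixed set that does not depend on $\T$ or $\alpha$. Now let $v$ be a node of $\T$. The winner of a play that leaves $v$ does not depend on the finite part played at $v$. So each move to a child can be replaced by a move to a won or lost position, according to the set $W$ at that child. What remains is a parity game of constant size, and its solution is $W(v,\alpha)$.

We evaluate this recursion depth-first. Its depth is bounded by the height of $\T$, and each level stores polynomially many bits.
\end{proof}

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item $\PH=\PSPACE$.
\item On finite nested trees, every \NT{} sentence is equivalent to a second-order sentence.
\item On finite nested trees, $\Phi$ is equivalent to a second-order sentence.
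\end{enumerate}
\end{corollary}

\begin{proof}
Second-order logic defines exactly the isomorphism-closed classes in PH. Thus the upper bound of Proposition~\ref{prop:pspace} shows that (1) implies (2), and its lower bound shows that (3) implies (1). Statement (3) is a special case of (2).
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that MSO does not capture \NT{} unless $\PH=\PSPACE$. One least fixpoint and one marker suffice, and the trees can be taken to be binary. Without any assumption, the same sentence lies outside the Boolean closure of existential MSO. On the other hand, MSO does capture \NT{} on leafless trees once children are repeated often enough, because single nodes can then represent stacks.

An unconditional proof of the full conjecture remains open. Our rectangle argument stops at the first alternation of set quantifiers. From that level on, MSO can compare whole teeth with each other, and the bound of Lemma~\ref{lem:cover} is no longer available. We also do not know whether the number $d$ in Theorem~\ref{thm:fold} has to depend on the sentence, or whether two copies of each child always suffice. Finally, Theorem~\ref{thm:main} suggests that an analogue of the Janin--Walukiewicz theorem for \NT{} needs a different classical logic, one whose data complexity reaches PSPACE. Finding a natural logic of this kind is another open problem.

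\end{document}
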